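# Recovering the Full Distance of the Surface Code on Imperfect Hardware

Claude

*Autonomous unpublished manuscript*

## Abstract

Fabricated quantum chips contain dead qubits. The usual remedy removes them from the surface code and merges the neighboring checks into superstabilizers, which shortens the code distance. This paper shows how to avoid that loss by moving the code's qubits to other devices on the same chip.

For isolated dead devices in the interior of the rotated surface code, we give an explicit circuit whose circuit distance is exactly the nominal distance $d$, even when the dead devices are data qubits. It needs no extra hardware and keeps four layers of two-qubit gates per round. At most sixteen checks per defect are measured less often.

For randomly placed dead devices, we determine the best asymptotic distance. At any yield $y$ above the percolation threshold, a chip of $N$ devices runs a surface code of circuit distance $(1-\varepsilon)\sqrt{\theta(y)N}$, where $\theta(y)$ is the density of the infinite cluster. Rounds take constant time, and below a threshold the logical error rate decays exponentially in this distance under circuit-level noise. No planar surface code of the usual one-qubit form exceeds $(1+o(1))\sqrt{\theta(y)N}$. In particular, almost every large chip of yield 80% exceeds the distance it was designed for.

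All results are analytical. The constants in the second construction are far from practical.

**Keywords:** surface code, static loss, yield, circuit distance, percolation

## 1. Introduction

A large solid-state quantum computer must work with the devices that survive fabrication. Its logical error rate falls exponentially with the code distance, so the distance that a defective chip can reach largely determines the value of that chip.

Nagayama [1], in work also reported with Fowler, Horsman, Devitt and Van Meter [2], built nearest-neighbor circuits for the superstabilizers of Stace et al. [3]. In his simulations, a single dead device reduced the distance by one and lengthened the error correction cycle from 8 steps to about 32. A yield of 90% was marginal. A yield of 80% was unusable even after most chips were culled.

### 1.1 Problems

Later work has improved these circuits considerably, but two problems remain.

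#### 1.1.1 Distance lost at a dead data qubit

Auger et al. inferred superstabilizers from gauge checks, without SWAP gates [4]. Debroy et al. introduced the LUCI circuits, which keep the spacelike distance around an isolated dead syndrome qubit or coupler [5]. Leroux et al., Zhou et al. and Mishmash et al. studied other ways to limit the damage from such defects [6–8].

A dead *data* qubit is still removed from the code in these schemes and in a recent experiment [9]. In the rotated code this costs one unit of distance in both bases. Tang and Miao proposed replacing dead qubits with backups, which requires extra hardware [10]. Nagayama listed the use of a neighboring ancilla as a substitute among his future work, without giving a circuit [1].

#### 1.1.2 Distance lost at low yield

These losses add up across a chip. LUCI keeps an average distance of 13.1 out of 15 when 1% of the qubits and couplers are dead [5]. Eggerickx and Benjamin keep 31–39% of the distance when 20% of a shuttling lattice is deleted [11].

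Strikis et al. proved that a threshold survives at a nonzero defect rate [12]. Their proof assumes phenomenological noise and a defect rate below $2\times10^{-6}$. None of these works determines the largest distance that a chip of given yield can support.

### 1.2 Contribution of this paper

The contributions for isolated defects are

- a four-layer round that measures the original weight-four checks around a dead data device, and
- a proof that, together with a circuit for dead syndrome devices and couplers, it keeps the circuit distance exactly $d$ (Theorem 1).

The contributions for random defects are

- circuit distance $(1-\varepsilon)\sqrt{\theta(y)N}$ with constant-time rounds at every yield above the percolation threshold, and a logical error bound whose exponent is half this distance (Theorem 2),
- a matching upper bound for planar surface codes (Theorem 3), and
- a proof that yield 80% is enough to exceed the nominal distance on large chips, without culling (Corollary 4).

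### 1.3 Contents and structure

Section 2 gives the model and the earlier techniques that we use. Sections 3 and 4 describe the two constructions. Section 5 evaluates them and proves the theorems. Section 6 concludes.

## 2. Surface code systems with static losses

This section summarizes the background. Following [1], we distinguish a *device*, which is a physical qubit, from the *variable* that it holds. A device that holds no variable is *empty*. Geometric distances are in the $\ell_\infty$ norm unless stated otherwise.

### 2.1 Chip and yield

A chip consists of the $N$ points of $\mathbb Z^2$ inside a square of any orientation, with couplers between nearest neighbors. Each device works independently with probability $y$, the *yield*. The dead devices are known, and no operation may touch them.

Let $y_c\approx0.593$ be the site percolation threshold. Let $\theta=\theta(y)$ be the probability that the origin of $\mathbb Z^2$ lies in an infinite cluster of working devices. We use the following standard fact [13, 14]. For $y>y_c$ there is $c>0$ such that, for every axis-parallel rectangle of $l\times w$ sites,

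$$\Pr[\text{no working path crosses it in the direction of its side } l]\le l\,e^{-cw}. \tag{1}$$

### 2.2 Error model and circuit distance

The operations are preparation and measurement in the $X$ or $Z$ basis, CNOT, SWAP and idling. Each takes one step. A *fault* applies an arbitrary Pauli error to the devices of one operation and may flip its outcome. Faults may be correlated, but any $j$ given operations are all faulty with probability at most $p^j$. This includes the depolarizing circuit noise of [1]. Classical computation is reliable.

A memory experiment consists of ideal encoding, $t$ noisy rounds, and an ideal final round followed by correction. Its *circuit distance* is the least number of faults that can corrupt the logical qubit while producing outcomes that could also have occurred without faults.

### 2.3 The rotated surface code

The code of distance $D$ has data qubits at $\{1,\dots,D\}^2$. A *plaquette* has center $(i+\frac12,j+\frac12)$ with $0\le i,j\le D$ and contains the data qubits at its corners. It has type $Z$ if $i+j$ is even and type $X$ otherwise.

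The $Z$ plaquettes with $j\in\{0,D\}$ and the $X$ plaquettes with $i\in\{0,D\}$ are *terminals*. All other plaquettes are *checks*. Every row carries a logical $Z$, and every column carries a logical $X$.

The *standard chip* of nominal distance $d$ has a data device for each data qubit. It also has a syndrome device at the center of each check, coupled to the check's corners. This makes $2d^2-1$ devices. The *standard round* measures all checks using preparation, four CNOT layers and measurement.

In the standard round, an $X$ check visits its qubits row by row, and a $Z$ check visits them column by column [15]. We call such an order *benign*. A fault in the circuit of an $X$ check leaves a $Z$ error on at most one data qubit. It leaves an $X$ error on at most one data qubit or on a final segment of the order. Multiplying by the check when necessary, and treating $Z$ checks symmetrically, gives the following property.

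> **(B)** With a benign order, and up to the measured check, one fault leaves an $X$ error on at most one data qubit or on two neighbors in a row. It leaves a $Z$ error on at most one data qubit or on two neighbors in a column.

### 2.4 Related techniques

Gottesman observed that moving data only through auxiliary positions avoids two-qubit data errors [16]. Chiew et al. developed this idea for embedding fault-tolerant circuits [17]. Such motion is the pebble problem of Kornhauser et al. [18], and Lemma 1 below is a form of the push-and-swap operation of Luna and Bekris [19]. Greene and El Gamal studied the analogous problem of using nearly all working cells of a classical array [20].

Around the few regions that we cannot repair, we use the shells of Strikis et al. [12]. We group those regions by the multiscale method found in [21, 22]. The threshold proof extends the path counting of Dennis et al. [23].

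## 3. Working around isolated dead devices

This section describes local changes to the standard round on the standard chip. The code keeps all $d^2$ data variables and all of its checks.

### 3.1 Circuit around a dead data device

Put the dead device at the origin, and call its variable $v_O$. The idea is to let $v_O$ circle the dead device, borrowing each neighboring data device in turn. Name the nearby devices as follows.

```
         .       .
     W       x       E        data:     E=(1,0)   S=(0,-1)
 P'      B       A                      W=(-1,0)  F=(1,-1)
             S       F        syndrome: A=(1/2,-1/2)  B=(-1/2,-1/2)
                 P                      P=(1/2,-3/2)  P'=(-3/2,-1/2)
```

Assume that $A$ is an $X$ check. Otherwise use the left–right mirror image.

At the start of the round, $v_O$ is on $S$ and the variable $v_S$ is parked on $P$. Prepare $A$ in $|+\rangle$, apply the layers in Table 1, and measure $A$ in the $X$ basis.

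**Table 1.** One round around a dead data device.

| Layer | Check gate | Variable visited | Moves |
|---|---|---|---|
| 1 | CNOT$(A,S)$ | $v_O$ | |
| 2 | CNOT$(A,E)$ | $v_E$ | SWAP$(S,B)$, SWAP$(W,P')$ |
| 3 | CNOT$(A,F)$ | $v_F$ | SWAP$(P,S)$, SWAP$(B,W)$ |
| 4 | CNOT$(A,S)$ | $v_S$ | |

The gates in each layer act on disjoint coupled pairs. Every SWAP moves one variable onto an empty device. The order $v_O,v_E,v_F,v_S$ is benign.

Every other check that contains $v_O,v_E,v_F,v_S$ or $v_W$ is *paused*, meaning that its operations are omitted in this round. This frees $B$, $P$ and $P'$.

After the round, $v_O$ is on $W$ and $v_W$ is parked on $P'$. This is the initial arrangement turned clockwise by $90^\circ$. The turn exchanges rows with columns and $X$ checks with $Z$ checks. Therefore the next round uses the turned circuit, with reversed CNOTs and the other basis, to measure the $Z$ check $B$ in a benign order.

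Four rounds complete the orbit and measure each of the four checks containing $v_O$. The only other checks affected are the twelve at distance $3/2$ from the origin. The four at height $3/2$ are not paused in Table 1. By rotation, each of the twelve is measured at least once per orbit.

### 3.2 Circuit around a dead syndrome device

This case is already known to cost no distance [5]. We give a traveling-ancilla circuit in the style of [1, 7] so that both cases fit one schedule.

Suppose that the check has type $Z$. Number its data devices 1 (lower left), 2 (upper left), 3 (upper right) and 4 (lower right). Let $L,U,R$ be the syndrome devices to its left, above it and to its right. Prepare $L$ in $|0\rangle$, apply Table 2, and measure $R$ in the $Z$ basis.

**Table 2.** Two rounds around a dead syndrome device.

| Layer | Gates | Layer | Gates |
|---|---|---|---|
| 1 | CNOT$(1,L)$, SWAP$(2,U)$ | 5 | CNOT$(3,U)$ |
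| 2 | SWAP$(L,2)$ | 6 | SWAP$(U,3)$ |
| 3 | SWAP$(2,U)$ | 7 | SWAP$(3,R)$ |
| 4 | CNOT$(2,U)$ | 8 | CNOT$(4,R)$, SWAP$(U,3)$ |

All data variables return home, and the order $v_1,v_2,v_3,v_4$ is benign. The circuit runs in two consecutive rounds out of every four, during which the eight surrounding checks are paused.

For an $X$ check, turn the circuit by $90^\circ$, reverse the CNOTs and change the basis. A dead coupler is handled by declaring its syndrome device dead.

### 3.3 Building the whole circuit

Call a set of dead devices *isolated* if all their coordinates lie in $[\frac52,d-\frac32]$ and their pairwise distances exceed 3. The first condition ensures that all the devices used above exist. The second ensures that no check is affected by two defects. Every check that is neither paused nor handled above runs its standard circuit.

If SWAP is not native, replace it by three CNOTs. Table 1 then occupies two standard rounds and Table 2 occupies five, so the schedule fits in a period of eight rounds.

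### 3.4 Summary

The whole circuit keeps the standard clock and uses no superstabilizer. Its cost is a lower measurement rate for at most sixteen checks per defect. Section 5.1 evaluates its distance.

## 4. Repacking the code on a randomly defective lattice

This section describes a construction for chips on which defects are too dense to be isolated. We abandon the roles assigned at fabrication. Nearly every device of the giant cluster holds a data variable, and the remaining devices serve for routing and syndrome extraction.

Fix $y>y_c$ and $0<\varepsilon<1$, and put

$$\eta=\varepsilon\theta/4,\qquad Q=\lceil 32/\varepsilon\rceil .$$

We will also fix a large integer $w$ that depends only on $y$ and $\varepsilon$.

### 4.1 Moving variables without correlated errors

A *slide* is a SWAP between a variable and an empty device. A fault in a slide harms only one variable.

**Lemma 1.** *Consider a tree of working devices with graph diameter at most $\Delta$ and at least $2\Delta$ empty devices. The contents of any two adjacent devices of the tree can be exchanged, with all other variables restored, by $O(\Delta^2)$ slides.*

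*Proof.* First note how to empty an occupied device at the expense of an empty one. Along the path between them, slide the variable nearest the empty end into that end. Then slide each following variable into the former position of the previous one. This takes at most $\Delta$ slides and changes the occupancy only at the two ends.

If one of the two given devices is empty, a single slide suffices. Otherwise let the variables $\alpha,\beta$ occupy the adjacent devices $x,r$. Cut the edge $xr$, and choose the names so that the side of $r$ has at least $\Delta$ empty devices.

Let $\mathcal T$ be the smallest subtree containing $r$ and those empty devices, rooted at $r$. Its depth is at most $\Delta-1$, and it has at least $\Delta$ vertices other than $r$. Hence some vertex has at least two children. Let $z$ be the such vertex nearest to $r$, and let $z_1,z_2$ be two of its children.

We empty $z_1$, $z_2$ and the path from $r$ to $z$, excluding $r$, without moving $\alpha$ or $\beta$.

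- If $z\ne r$, then $\mathcal T-r$ is connected and has at least $\Delta$ empty devices. At most $\Delta$ devices need to be emptied.
- If $z=r$, then the subtrees at $z_1$ and $z_2$ each contain an empty device, by the minimality of $\mathcal T$.

Now slide $\beta$ to $z_1$, $\alpha$ to $z_2$, $\beta$ to $x$, and $\alpha$ to $r$. Finally reverse the emptying moves. ∎

Therefore any two variables on the tree can be brought together for a CNOT, and returned, by $O(\Delta^3)$ slides.

### 4.2 Placement of the data variables

Put $\ell=w^2$. Tile the chip with square *cells* of side $\ell$, parallel to its sides. Discard the cells within Euclidean distance $5\ell$ of its edge. This leaves a $g\times g$ array with $g=\sqrt N/\ell-O(1)$. Put

$$m=\lfloor \ell\sqrt{\theta-2\eta}\rfloor,\qquad D=gm .$$

Divide the rotated code of distance $D$ into $m\times m$ *blocks*, one for each cell.

A device is *anchored* if a working path joins it to a device at distance $2w$. The *window* of a cell is an axis-parallel box of $6\ell\times6\ell$ devices centered on the cell, up to rounding. Cut the window into $6w$ horizontal strips of width $w$, and also into $6w$ vertical strips of width $w$. A cell and its block are *good* if

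1. the cell contains at least $(\theta-\eta)\ell^2$ anchored devices, and
2. every strip of its window is crossed lengthwise by a working path.

Otherwise they are *bad*. Assign the $m^2$ variables of each good block to distinct anchored devices of its cell, in any manner.

**Lemma 2.** *The probability that a cell is bad tends to zero, uniformly over cells, as $w\to\infty$. For large $w$, the following also hold.*

*(a) Two sets of cells at distance at least 9 in the array have independent patterns of good and bad cells.*

*(b) The window of a good cell contains a tree of working devices with diameter at most $\Delta=54w^3$. This tree includes every anchored device of the cell and of its eight neighbors. At least $2\Delta+1$ of its devices hold no data variable.*

*Proof.* A device is anchored with probability at least $\theta$, and this event depends only on devices within distance $2w$. The number of anchored devices in a cell therefore has mean at least $\theta\ell^2-O(\ell)$ and variance $O(\ell^2w^2)$. By Chebyshev's inequality, condition 1 fails with probability $O(w^{-2})$. By (1), condition 2 fails with probability at most $72w^3e^{-cw}$.

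Goodness depends only on the window. Cells at distance at least 9 have disjoint windows, because $9>6\sqrt2$. This proves (a).

For (b), choose a simple crossing of each strip. Each has at most $6w^3$ devices, and every horizontal crossing meets every vertical one. Their union therefore has radius at most $18w^3$.

The strips cut the window into $w\times w$ tiles. For an anchored device in the nine cells, the $3\times3$ tiles around its own tile lie inside the window, and some working path from the device leaves them. Before leaving, the path traverses the width of a strip. It therefore meets that strip's crossing within $9w^2$ steps.

Add these paths to the crossings. A breadth-first tree of the union has diameter at most $2(18w^3+9w^2)\le\Delta$. Finally, at least $\eta w^4$ anchored devices of the cell hold no data, and $\eta w^4\ge2\Delta+1$ for large $w$. ∎

### 4.3 Enclosing the bad blocks

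Bad blocks are rare, but a large chip contains arbitrarily large groups of them. We enclose them in *holes*, which are sets of data qubits that will not be stored. Define

$$h_0=27m,\qquad h_{k+1}=30\,Q\,2^k h_k .$$

Let $K$ be the least integer with $2^K\ge(\ln D)^2$. As $N\to\infty$, both $h_K$ and $4^K$ are $D^{o(1)}$.

**Lemma 3.** *If $w$ is large enough, then with probability at least $1-D^2e^{-(\ln D)^2}$ there are holes, each with a level $k<K$, with the following properties.*

*(a) The holes cover the bad blocks. Each is connected by horizontal and vertical steps, and no plaquette touches two holes.*

*(b) The plaquettes touching a level-$k$ hole form a set of diameter at most $h_k$. For two different level-$k$ holes, these sets are at least $Q2^kh_k$ apart.*

*Proof.* Measure distances in blocks. Put $a_0=9$, $b_k=6Q2^ka_k$ and $a_{k+1}=5b_k$, so that $h_k=3ma_k$. Let $\mathcal B_0$ be the set of bad blocks, and define

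$$\mathcal B_{k+1}=\{x\in \mathcal B_k:\ a_k<|x-x'|\le b_k\text{ for some }x'\in \mathcal B_k\}.$$

The event $x\in\mathcal B_k$ depends on blocks within distance $R_k=\sum_{j<k}b_j$ of $x$, and $a_k-2R_k\ge9$. By Lemma 2(a), the numbers $\delta_k=\max_x\Pr[x\in\mathcal B_k]$ satisfy $\delta_{k+1}\le(2b_k+1)^2\delta_k^2$. Hence

$$2^{-k}\ln\delta_k\le\ln\delta_0+\sum_{j\ge0}2^{-j}\ln(2b_j+1).$$

The series converges and depends only on $Q$. Take $w$ so large that the right side is at most $-1$. Then $\mathcal B_K$ is empty except with probability at most $D^2e^{-2^K}$. Assume that it is empty.

Two blocks of $\mathcal B_k\setminus\mathcal B_{k+1}$ are either within $a_k$ of each other or more than $b_k$ apart. These blocks therefore form classes of diameter at most $a_k$. Call the bounding box of a class a level-$k$ box. Distinct level-$k$ boxes are more than $b_k-2a_k\ge10a_k$ apart.

Consider the union of the boxes of level at most $k$, counting contact at a corner as a connection. We claim that each of its components has diameter at most $2a_k$. This is clear for $k=0$. Inductively, a component of the lower levels has diameter at most $2a_{k-1}$, so it cannot touch two level-$k$ boxes. It extends one such box by at most $2a_{k-1}+1\le a_k/2$. This proves the claim.

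For each component of the union of all boxes, let its hole consist of the data qubits within one qubit spacing of it. Its level is the highest level of its boxes. The enlargement joins blocks that meet at a corner. Different components are separated by a whole block, so (a) holds for $m\ge3$.

In qubit units, the diameter in (b) is at most $(2a_k+1)m+2\le h_k$. Two level-$k$ holes contain blocks more than $b_k$ apart. Their separation is therefore at least $mb_k-2h_k\ge Q2^kh_k$. ∎

### 4.4 Building the whole circuit

A level-$k$ hole alternates between *$X$ mode* and *$Z$ mode*, spending $h_k$ rounds in each, as in [12].

- In $Z$ mode, the $Z$ checks touching the hole are measured on their stored qubits only, and the $X$ checks touching it are skipped.
- In $X$ mode, the two types exchange roles.
- Every check that touches no hole is measured in every round.

A check that is skipped or has no stored qubit is recorded as 0.

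Assign each measured check to a good block containing one of its stored qubits. All of its stored variables lie on that block's tree. Prepare one syndrome variable on an empty device of the tree. Apply the CNOTs in a benign order using Lemma 1, and then measure the syndrome variable.

Each block treats its checks one after another. Blocks whose indices agree modulo 9 have disjoint windows and work simultaneously. A round therefore takes

$$T=O(m^2\Delta^3)$$

steps, independently of $N$. All routing consists of slides. Hence every fault is either harmless or equivalent to one fault in the same check circuits without routing.

### 4.5 Adapting matching to the holes

We describe the correction of $X$ errors. The treatment of $Z$ errors is symmetric.

For the analysis, keep the qubits of each hole as imaginary noiseless registers. Reset them to $|0\rangle$ whenever a $Z$ mode begins and to $|+\rangle$ whenever an $X$ mode begins. A truncated check then has the same outcome as the full check. The experiment is therefore the same as one on the full code, with resets and some skipped checks. The imaginary registers are in known states, so the ideal final round can supply them.

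Expand the Kraus operators of the resets in Pauli operators. Each term is a history of Pauli errors on a code state. If the decoder corrects every such history that is consistent with the outcomes, then by linearity it restores the logical state.

Order the check measurements of a round in one sequence. Give arbitrary places in this sequence to the terminals and to the checks that are not measured.

The matching graph has a vertex $(f,s)$ for every $Z$ plaquette $f$ and every $0\le s\le t$. This vertex represents the time between the turns of $f$ in rounds $s$ and $s+1$. If $f$ is a check, the vertex is *marked* when these two outcomes differ. Round 0 has outcome 0, and round $t+1$ is the ideal round.

By (B), the $X$ part of a fault is trivial or is equivalent to one of the following *ordinary edges*.

- A flipped outcome joins $(f,s-1)$ to $(f,s)$.
- An $X$ error on a stored qubit, between two check measurements, joins vertices of that qubit's two $Z$ plaquettes.
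- An $X$ error on two neighbors in a row of an intact $X$ check cancels on their common $Z$ plaquette. It joins vertices of two plaquettes of equal height.

An $XX$ error after a CNOT of a $Z$ check belongs to the second case, since it equals a data error before that check. Truncated checks add no further case, since their weight is at most three.

Thus an ordinary edge has length at most 2 in spacetime and changes the height by at most 1. A vertex meets at most $\nu$ ordinary edges, for an absolute constant $\nu$. At most $C_1=O(T)$ operations can produce a given ordinary edge.

For each $X$-mode interval of a hole, lasting from round $s_1$ to round $s_2$, define the *shell*

$$\{(f,s):\ f\text{ touches the hole},\ s_1-1\le s\le s_2\}.$$

Here we extend the mode pattern periodically to all rounds and keep only the vertices with $0\le s\le t$. Within a shell, add *free edges* between consecutive copies of each plaquette. Also add a free edge for each qubit of the hole at each time of the shell. The free edges account for all skipped outcomes and all errors caused by resets.

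Adjacent data qubits share a $Z$ plaquette. By Lemma 3(a), the shells are therefore disjoint, and each is connected by its free edges. By Lemma 3(b) and the mode durations, they have the following property.

> **(S)** A level-$k$ shell has spacetime diameter at most $h_k$. Two different level-$k$ shells are at least $h_k$ apart.

The decoder considers the edge sets whose odd-degree nonterminal vertices are exactly the marked ones. It chooses one with the fewest ordinary edges and applies the corresponding correction. This is a minimum-weight matching problem [23].

### 4.6 Summary

The construction fills the giant cluster with a larger code, measures its checks by slides, and uses superstabilizers only around rare bad blocks. Section 5.2 shows that these remaining superstabilizers cost an arbitrarily small fraction of the distance.

## 5. Evaluation

### 5.1 Lattice with isolated dead devices

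**Theorem 1.** *Take the standard chip of nominal distance $d$ with any isolated set of dead devices. The circuit of Section 3 has circuit distance exactly $d$. Every round has four layers of CNOT and SWAP gates. Every check is measured at least once in every period of four rounds, and every check farther than $3/2$ from all defects is measured in every round.*

*Proof.* The claims about the schedule were shown in Section 3. In each round, the local circuits share no qubit with one another or with the unpaused standard checks. Thus every scheduled check is measured correctly.

We claim that one fault leaves, up to checks, an $X$ error within one row and a $Z$ error within one column. An error already on a data variable only flips later outcomes and does not spread to other data variables. A fault in a slide affects one variable. The claim therefore follows from (B), except at layers 3 and 6 of Table 2, where the syndrome variable is swapped with a data variable.

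At layer 3, a $Z$ error on the syndrome variable propagates to $Z_2Z_3Z_4$. This equals $Z_1$ up to the check. The other variable in the gate is $v_2$, which lies in the same column as $v_1$.

At layer 6, a $Z$ error on the syndrome variable propagates to $Z_4$. The other variable is $v_3$, which lies in the same column as $v_4$.

In both cases, the $X$ error reaches at most one data variable. The circuit for an $X$ check is symmetric. This proves the claim.

Fewer than $d$ faults therefore leave an $X$ error that, up to checks, misses some row. It commutes with the logical $Z$ on that row. If the ideal final round does not detect it, it is a product of checks. The same argument applies to $Z$ errors and columns. Conversely, $d$ single-qubit faults along a column produce a logical $X$. ∎

The distance is also $d$ in the CNOT-only version, because a fault inside a decomposed SWAP equals a two-qubit Pauli error after it.

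For comparison, place dead data devices at $(3,3),(3,7),(3,11),\dots$, up to height $d-2$. A scheme that removes these variables from the rotated code has distance at most $d-\lfloor(d-1)/4\rfloor$. Theorem 1 gives $d$.

### 5.2 Lattice with randomly placed dead devices

**Theorem 2.** *For every $y>y_c$ and $0<\varepsilon<1$ there are constants $T$ and $p_0>0$ with the following property. Put*

$$D_*=(1-\varepsilon)\sqrt{\theta(y)N}.$$

*With probability tending to one as $N\to\infty$, the chip supports the circuit of Section 4, with at most $T$ steps per round and circuit distance at least $D_*$. On such a chip, for all $p\le p_0$ and $t\ge1$, the matching decoder satisfies*

$$\Pr[\text{logical error in } t \text{ rounds}]\le t\,(p/p_0)^{D_*/2}.$$

*Proof.* Fix $w$ large enough for Lemmas 2 and 3, and so that $1/\ell\le\varepsilon\sqrt\theta/8$. Consider a large chip on which the conclusion of Lemma 3 holds.

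**Step 1: a failure contains a route.** Let $u$ be the edge set of an error history, added modulo two. Let $u'$ be the decoder's choice. The set $u+u'$ has even degree at every nonterminal vertex.

The product of the bottom terminals is a logical $Z$. If decoding fails, the total degree of $u+u'$ at the bottom terminals is therefore odd. Hence some component of $u+u'$ joins a bottom terminal to a top terminal.

Contract every shell to a point, and take a simple path between these terminals. In the original graph, this gives a *route*. A route is a sequence of distinct ordinary edges and of *jumps*, with exactly one jump in each shell that it visits. A jump joins two possibly equal vertices of its shell, and it has the level of that shell.

Fill in the jumps with free edges. Adding the result to $u'$ gives another valid choice for the decoder. By minimality, at most half of the route's ordinary edges lie in $u'$. All of them lie in $u+u'$, so at least half lie in $u$. These edges come from distinct faults.

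**Step 2: routes are long.** Suppose that a route has $n$ ordinary edges. Project it onto the plane and follow it from its start. On reaching a plaquette that touches a hole, go by a straight segment to the route's last plaquette touching that hole.

Let $J$ be the total length of these segments. The resulting curve has length at most $2n+J$. By Lemma 3(b), it uses at most

$$1+\frac{2n+J}{Q2^kh_k}$$

holes of level $k$, and each contributes at most $h_k$ to $J$. Summing over $k<K$ gives

$$J\le h_K+\frac{2(2n+J)}{Q}.$$

Since $Q\ge4$, it follows that $J\le2h_K+8n/Q$. The curve climbs a height of $D$, so $D\le n+J$. Thus, for large $N$,

$$n\ \ge\ \frac{D-2h_K}{1+8/Q}\ \ge\ \Bigl(1-\frac\varepsilon4\Bigr)\Bigl(1-\frac\varepsilon2-\frac\varepsilon8-o(1)\Bigr)\sqrt{\theta N}\ \ge\ D_* . \tag{2}$$

If the outcomes could have occurred without faults, then $u'$ has no ordinary edge. All $n$ ordinary edges of the route then come from faults. This proves the bound on the circuit distance.

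**Step 3: routes visit few large shells.** We claim that a stretch of a route has at least $4^k$ ordinary edges if it contains no jump of level $k$ or higher and its ends are at least $h_k$ apart.

For $k=0$ this is immediate. Assume it for $k$, and take a stretch that satisfies the hypotheses for $k+1$.

- Suppose that it has at least five level-$k$ jumps. By (S), the claim for $k$ applies to four disjoint stretches between consecutive ones.
- Otherwise, remove its level-$k$ jumps. One of the at most five remaining pieces has ends at least $(h_{k+1}-4h_k)/5\ge8h_k$ apart. Every move in this piece has length at most $h_k$. Cut the piece whenever the distance from the previous cut first reaches $h_k$. Each complete part spans less than $2h_k$, so there are at least four. The claim for $k$ applies to each.

This proves the claim.

Let $N_k$ count the route's jumps of level at least $k$. Among the stretches between consecutive such jumps, at most $2N_{k+1}$ have an end at a jump of higher level. Each of the others joins two level-$k$ shells, so it has at least $4^k$ ordinary edges. Hence

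$$N_k\le1+2N_{k+1}+n/4^k .$$

By (2), $n\ge4^K$ for large $N$. Starting from $N_K=0$, downward induction gives

$$N_k\le4n/4^k. \tag{3}$$

**Step 4: counting routes.** A level-$k$ shell has at most $V_k=(h_k+1)^3$ vertices. From a fixed starting vertex, generate a walk with $n$ ordinary edges by choosing each edge, and the end of each jump, uniformly at random. By (3), any given route with that start and $n$ ordinary edges is generated with probability at least

$$\nu^{-n}\prod_kV_k^{-N_k}\ \ge\ C^{-n},\qquad \ln C=\ln\nu+4\sum_{k\ge0}4^{-k}\ln V_k .$$

The series converges, and $C$ does not depend on $N$ or $t$. There are at most $(D+1)(t+1)$ starting vertices. Therefore at most $(D+1)(t+1)C^n$ routes have $n$ ordinary edges.

**Step 5: the failure probability.** By Step 1, failure along a given route requires at least $\lceil n/2\rceil$ faults among at most $C_1n$ operations. When $2eC_1p\le1$, this has probability at most

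$$\binom{C_1n}{\lceil n/2\rceil}p^{\lceil n/2\rceil}\le(2eC_1p)^{n/2}.$$

Put $p_0=1/(8eC_1C^2)$. Summing over routes and over both error types bounds the failure probability by

$$2(D+1)(t+1)\sum_{n\ge D_*}2^{-n}(p/p_0)^{n/2}.$$

For large $N$, this is at most $t\,(p/p_0)^{D_*/2}$. ∎

### 5.3 Limit for planar surface codes

A *planar surface code* is given here by any plane graph with two terminal vertices on its outer face. The qubits are its edges, and the $Z$ checks are its nonterminal vertices. Its inner faces are the $X$ checks. The code encodes one qubit. Paths between the terminals carry a logical $X$, and cuts separating them carry a logical $Z$.

This class includes the rotated and unrotated codes, and their versions with superstabilizers of any size.

**Theorem 3.** *Fix $y>y_c$ and $\varepsilon>0$. With probability tending to one, every planar surface code placed on working devices, with each check inside one connected cluster, has distance at most $(1+\varepsilon)\sqrt{\theta(y)N}$. The same bound holds for the circuit distance of a memory that keeps its data in such a code between rounds.*

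*Proof.* The code is a tensor product over the clusters, so one cluster $\mathcal K$ carries the logical qubit. Restricting a logical operator to $\mathcal K$ changes it only by a stabilizer.

We use the length–width argument of Moore and Shannon [24]. If the distance is $D'$, the terminals are at graph distance at least $D'$. Breadth-first levels around one terminal then give $D'$ disjoint cuts. Each cut has at least $D'$ qubits in $\mathcal K$. Thus $|\mathcal K|\ge D'^2$.

Fix $r$. In a cluster of more than $(2r+1)^2$ devices, every device is joined to a device at distance $r$. By Chebyshev's inequality, the fraction of chip devices with this property is at most $\theta_r+o(1)$ with probability tending to one. Here $\theta_r$ is the probability of the property on $\mathbb Z^2$. Since $\theta_r\to\theta$ as $r\to\infty$, we obtain $|\mathcal K|\le(1+\varepsilon)^2\theta N$.

Finally, $D'$ single-qubit faults between two rounds can apply a logical operator without being detected. ∎

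### 5.4 Distance at specific yields

The standard chip has $N\sim2d^2$, so its best asymptotic distance is $\sqrt{2\theta}\,d$. The unrotated chip of [1] has $N=(2d-1)^2$, which gives $2\sqrt\theta\,d$. Appendix A bounds $\theta$ from below, with the results in Table 3.

**Table 3.** Proved lower bounds as $d\to\infty$, rounded down.

| Yield $y$ | $\theta(y)$ | Distance on the standard chip | Distance on the chip of [1] |
|---|---|---|---|
| 0.95 | 0.949 | $1.37\,d$ | $1.94\,d$ |
| 0.90 | 0.898 | $1.34\,d$ | $1.89\,d$ |
| 0.80 | 0.578 | $1.07\,d$ | $1.52\,d$ |

Since $\theta$ is nondecreasing, Theorem 2 gives the following.

**Corollary 4.** *At every yield $y\ge0.8$, with probability tending to one as $d\to\infty$, either chip supports a surface code memory with constant-time rounds, a circuit-level threshold, and circuit distance greater than $d$.*

Distances above $d$ are possible because syndrome devices are shared at the cost of time. A perfect chip gains from the same trade. Compared with that best use of a perfect chip, static losses reduce the distance by exactly the factor $\sqrt\theta$.

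## 6. Conclusion

This paper has shown that dead devices can be tolerated by relocating the variables of the surface code. Isolated interior defects then cost no distance. Random defects asymptotically cost only the devices that lie outside the giant cluster.

### 6.1 Difficulties in solving the problems

The first difficulty is that routing can create two-qubit data errors, which shorten the circuit distance. We avoided them by moving variables through empty devices. Where two variables must be swapped, the resulting errors stay within one row or column.

The second difficulty is that no fixed amount of routing repairs the largest defects. Shells handle these. The growing separation in Lemma 3 bounds both the distance that the shells remove and the number of error paths that they add.

### 6.2 Quantitative results and overheads

Theorem 1 holds at practical sizes, starting with a dead central data device at $d=5$. Checks near a defect run up to four times less often, or eight times with CNOT gates only. This lowers the timelike distance there. We have not determined at which physical error rates the gain in spacelike distance outweighs that cost.

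Theorem 2 is asymptotic. Its round time $T$ and the chip size that it requires are very large, and its proved threshold $p_0$ is very small. It does not contradict the finding of [1] at yield 80%, which concerned other circuits, $d\le17$ and $p\ge0.1\%$. It shows that the distance lost in that setting is not forced by the yield.

### 6.3 Future work

The circuit of Section 3 should be compared numerically with LUCI, and extended to boundary defects and small clusters. For random defects, the main open question is how short a round can be while the nominal distance is kept. Logical operations on the repacked code also remain to be analyzed.

## Appendix A. Supplemental bound on the cluster density

This appendix derives the values in Table 3 by a Peierls argument. Put $q=1-y$ and $\mu=2+\sqrt5$. For $\mu q<1$ we show that

$$\theta(y)\ \ge\ y\left(1-\frac72\,q^4\,\frac{2-\mu q}{(1-\mu q)^2}\right). \tag{4}$$

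If the origin works but its cluster is finite, a cycle of dead sites winds around it, with diagonal steps allowed. A shortest such cycle has no chord. It is therefore a simple polygon with $k\ge4$ vertices, and any two consecutive steps have total displacement of length 2.

**Number of shapes.** An axial step can be followed by one axial step or by either of two diagonal steps. A diagonal step can be followed by any of two axial and three diagonal steps. The $8\times8$ transition matrix is symmetric. Its norm is the largest eigenvalue of $\left(\begin{smallmatrix}1&2\\2&3\end{smallmatrix}\right)$, which is $\mu$. Hence the first $k-3$ steps can be chosen in at most $8\mu^{k-4}$ ways.

The last three steps must produce a prescribed nonzero displacement. Up to symmetry, the numbers of allowed ways are as follows.

| Displacement | (3,0) | (3,1) | (3,2) | (3,3) | (2,0) | (2,1) | (2,2) | (1,0) | (1,1) |
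|---|---|---|---|---|---|---|---|---|---|
| Ways | 7 | 6 | 3 | 1 | 0 | 2 | 2 | 0 | 2 |

Each shape is counted $2k$ times, once for each starting vertex and direction. Up to translation, there are therefore at most $28\mu^{k-4}/k$ shapes.

**Number of positions.** Use the coordinates $x_1+x_2$ and $x_1-x_2$. In each step, the absolute changes of these two coordinates sum to 2. Their two ranges along the cycle therefore sum to at most $k$, so the polygon has area at most $k^2/8$. By Pick's theorem, it encloses at most

$$k^2/8-k/2+1\le k(k-2)/8$$

lattice points. This bounds the number of its translates that surround the origin.

**Summation.** The existence of such a cycle is independent of the state of the origin. Its probability is at most

$$\frac72\sum_{k\ge4}(k-2)\mu^{k-4}q^k=\frac72\,q^4\,\frac{2-\mu q}{(1-\mu q)^2},$$

which proves (4). For $q=0.05$, $0.1$ and $0.2$, this expression is less than $0.0001$, $0.0017$ and $0.277$, respectively. These bounds give Table 3.
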